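# On a conjecture of Ding and Li about 2-designs from ternary linear codes of length $\frac{3^m-1}{2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li conjectured that, in the duals of two families of ternary cyclic codes of length $n=(3^m-1)/2$ with $m$ odd, the supports of the codewords of each weight $k$ form a simple 2-design. Tang, Ding and Xiong proved this for $4\le k\le 7$. We show that it also holds for $k=8$, and that it fails at $k=9$ for both families and every odd $m\ge5$. For $m\ge 9$ we then decide all but $O(\log n)$ of the weights. There is a threshold $K=n/9+O(\sqrt n)$ such that every weight above $K$ gives a 2-design, while only $O(\log n)$ weights up to $K$ do.

**Keywords:** cyclic code, linear code, $t$-design, quadratic form

## 1 Introduction

We first recall the terminology of designs. Let $\mathcal P$ be a set of $n$ points and $\mathcal B$ a set of $k$-subsets of $\mathcal P$, called blocks. Then $(\mathcal P,\mathcal B)$ is a *$t$-$(n,k,\lambda)$ design* if any $t$ points lie together in exactly $\lambda$ blocks. Our designs are simple, that is, no block is repeated. We allow the *complete* design, in which every $k$-subset is a block.

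Linear codes are a rich source of designs. For a code $\mathcal D$ with coordinate set $\mathcal P$, let $A_k(\mathcal D)$ be the number of codewords of weight $k$ and $\mathcal B_k(\mathcal D)$ the set of their distinct supports. We say that $\mathcal B_k(\mathcal D)$ is a design when $(\mathcal P,\mathcal B_k(\mathcal D))$ is one.

Throughout, $m=2h+1\ge3$, $q=3^m$ and $n=(q-1)/2$. Let $\alpha$ be a primitive element of $\mathrm{GF}(q)$, and let $\mathrm{Tr}$ be the trace to $\mathrm{GF}(3)$. Ding and Li [3] considered the cyclic codes

$$\mathcal C_1=\left\{\left(\mathrm{Tr}(a\alpha^{4i}+b\alpha^{2i})\right)_{i=0}^{n-1}:a,b\in\mathrm{GF}(q)\right\},$$

$$\mathcal C_2=\left\{\left(\mathrm{Tr}(a\alpha^{(3^{h-1}+1)i}+b\alpha^{(3^{h}+1)i})\right)_{i=0}^{n-1}:a,b\in\mathrm{GF}(q)\right\}.$$

Both have dimension $2m$ and the weight distribution in Table 1.

**Table 1.** The weight distribution of $\mathcal C_1$ and $\mathcal C_2$

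| Weight | Frequency |
|---|---|
| $0$ | $1$ |
| $3^{m-1}-3^h$ | $\frac12(3^{m-1}+3^h)(q-1)$ |
| $3^{m-1}$ | $(2\cdot3^{m-1}+1)(q-1)$ |
| $3^{m-1}+3^h$ | $\frac12(3^{m-1}-3^h)(q-1)$ |

Ding and Li made three conjectures about these codes. Tang, Ding and Xiong [7] proved two of them. The third is the following.

**Conjecture 1.** For $i=1,2$ and every $k$ with $A_k(\mathcal C_i^\perp)>1$, the set $\mathcal B_k(\mathcal C_i^\perp)$ is a 2-design.

In [7] this was proved for $k\in\{4,5,6,7\}$. The generalized Assmus–Mattson theorem of [8] gives 2-designs at all weights if supports are counted with multiplicity. Xiang, Tang, Yan and Guo [9] obtained the same conclusion for another family with the weight distribution in Table 1. These results do not settle Conjecture 1. From weight 8 on, non-proportional codewords can share a support, and the simplicity bound of Assmus and Mattson [2] no longer applies. To our knowledge, the conjecture has remained open beyond $k=7$.

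The aim of this paper is to decide Conjecture 1 and to find the weights at which its conclusion holds. For both codes we prove the following.

- $\mathcal B_8(\mathcal C_i^\perp)$ is a 2-design (Theorem 1).
- $\mathcal B_9(\mathcal C_i^\perp)$ is not a 2-design for any odd $m\ge5$. Conjecture 1 is true only for $m=3$ (Theorem 3).
- For $m\ge7$, every $k\ge\frac{3^{m-2}+9}{2}+4\cdot3^{h-1}$ gives a 2-design (Theorem 4). These are asymptotically eight ninths of all weights.
- For $m\ge9$, the last weight $K$ that gives no 2-design is $n/9+O(\sqrt n)$. At most 1980 weights in $[600m,K]$ give 2-designs (Theorem 5).

The positive results hold for the whole class of codes treated in [7].

## 2 Preliminaries

In this section we fix notation and collect the facts that we need.

### 2.1 Quadratic forms and admissible codes

View $V=\mathrm{GF}(q)$ as a vector space over $\mathrm{GF}(3)$. Identify $\mathcal P$ with the point set of $\mathrm{PG}(m-1,3)$, and denote a point by either of its two representatives. Each point lies on $r=(3^{m-1}-1)/2$ lines, and $n=3r+1$.

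We identify a quadratic form $Q$ on $V$ with the word $(Q(v))_{v\in\mathcal P}$, and write $\mathcal Q$ for the code of all quadratic forms. The radical $\operatorname{rad}Q$ is that of the bilinear form $\langle u,v\rangle_Q=Q(u+v)-Q(u)-Q(v)$.

A subcode $\mathcal C\subseteq\mathcal Q$ is *admissible* if it has the weight distribution in Table 1. The codes $\mathcal C_1$ and $\mathcal C_2$ are admissible [7]. For these spaces of forms, see also Schmidt [6]. From now on $\mathcal C$ is an admissible code.

The letters $x,y$ denote distinct points. A quantity is *constant* if it does not depend on the ordered pair $(x,y)$, and $f\doteq f'$ means that $f-f'$ is constant. Let $\lambda_k(x,y)$ be the number of blocks of $\mathcal B_k(\mathcal C^\perp)$ containing $x$ and $y$.

**Lemma 1** ([7, Sections 3–5]; see also [8]).

(i) $\mathcal C^\perp$ has minimum weight 4. Its words of weight 4 are the vectors $\pm\mathbf 1_L$, where $L$ is a line, and they lie in $\mathcal Q^\perp$.

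(ii) In each of $\mathcal C$ and $\mathcal C^\perp$, the number of words with a given weight and a given pattern of zero and nonzero entries at $x,y$ is constant.

Put $\psi(a)=e^{2\pi ia/3}$, $G(Q)=\sum_{u\in V}\psi(Q(u))$ and $g(Q)=G(Q)+G(-Q)$.

**Lemma 2.** For $0\ne Q\in\mathcal C$, either $Q$ has odd rank and $g(Q)=0$, or $Q$ has rank $m-1$, $G(\pm Q)=g(Q)/2$ and $g(Q)^2=12q$.

*Proof.* If $Q$ has rank $\rho$, then $|G(Q)|=3^{m-\rho/2}$. The sum $G(Q)$ is real for even $\rho$ and purely imaginary for odd $\rho$ [4, Chapters 5 and 6]. Also $g(Q)=2q-6\,\mathrm{wt}(Q)\in\{0,\pm6\cdot3^h\}$. The assertion follows. ∎

### 2.2 Sums of binomial coefficients

By the Budan–Fourier theorem [5, Chapter 10], the coefficient sequence of a real polynomial $F(1+X)$ has no more sign changes than that of $F(X)$.

**Lemma 3.** Let $0\le t_1<\dots<t_s=T\le n$ and $a_1,\dots,a_s$ be integers with $a_s\neq0$. Put $f(k)=\sum_la_l\binom{t_l}{k}$. Then $|f(k)|\ge q^{-2s}\binom Tk$ for all but at most $s(s-1)$ integers $k\in[0,T]$.

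*Proof.* Choose an irrational $\varepsilon$ with $q^{-2s}<\varepsilon<q^{2-2s}$, and call $k$ bad if $|f(k)|<\varepsilon\binom Tk$. The numbers $f(k)\pm\varepsilon\binom Tk$, for $0\le k\le T$, are nonzero. They are the coefficients of $F_\pm(1+X)$, where $F_\pm$ has at most $s$ terms. Each of the two sequences therefore changes sign at most $s-1$ times. So the bad integers form at most $s$ intervals.

The operator $(\partial_tf)(k)=(k+1)f(k+1)-(t-k)f(k)$ multiplies $\binom{t'}k$ by $t'-t$. Suppose that $k,\dots,k+s-1$ are all bad. Applying $\partial_{t_1}\cdots\partial_{t_{s-1}}$ gives

$$\binom Tk\le(2n)^{s-1}\max_{0\le i<s}|f(k+i)|\le(2n^2)^{s-1}\varepsilon\binom Tk<\binom Tk,$$

a contradiction. Hence each interval has at most $s-1$ elements. ∎

## 3 Codewords of small weight in the dual codes

In this section we count the two-dimensional subcodes of $\mathcal C^\perp$ with smallest support.

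Let $E$ be a two-dimensional subcode with support $S$. The zero sets in $S$ of its four one-dimensional subcodes partition $S$. We call them the *classes* of $E$. Their sizes $s_1\ge\dots\ge s_4$ form the *type* of $E$.

**Lemma 4.** Every two-dimensional subcode of $\mathcal C^\perp$ has $|S|\ge7$. If $|S|=7$, its type is $(3,3,1,0)$, $(3,2,2,0)$, $(3,2,1,1)$ or $(2,2,2,1)$.

*Proof.* The four weights $|S|-s_i$ are at least 4 and have sum $3|S|$. If two of them equal 4, then $S$ is a union of two lines. In that case either $|S|=8$, or $|S|=7$ and the type is $(3,3,1,0)$. Otherwise $3|S|\ge19$, and $|S|=7$ forces $s_1\le3$ and $s_2\le2$. ∎

Call the members of $\mathcal B_5(\mathcal C^\perp)$ *5-blocks*. By Lemma 4, a 5-block $B$ supports only two words $\pm c_B$, and it meets every line in at most two points.

Suppose that $L$ is a line with $|L\cap B|=2$. The pair $(L,B)$ is *even* if $c_B$ has equal entries on $L\cap B$, and *odd* otherwise. A subcode of type $(3,2,2,0)$ is spanned by $\mathbf 1_L$ and $c_B$ for exactly two even pairs. A subcode of type $(3,2,1,1)$ is so spanned for exactly one odd pair.

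We shall use the following observation twice. Consider a relation $\sum_{i=1}^5\pm Q(u_i)=0$, valid for all $Q\in\mathcal C$, where $u_i\in V$. Call it *degenerate* if the $u_i$ do not represent five distinct points. A degenerate relation gives a dual word of weight at most 4, so it holds for all $Q\in\mathcal Q$. The set of degenerate relations is therefore invariant under $\mathrm{GL}(V)$, which is transitive on ordered pairs of independent vectors.

**Lemma 5.** Fix $\epsilon_1,\dots,\epsilon_4\in\{\pm1\}$. Consider the triples $(c,a,b)$ in which $c\in\mathcal C^\perp$ has weight 5, the points $x,y,a,b$ are distinct, and $(c_x,c_y,c_a,c_b)=(\epsilon_1,\dots,\epsilon_4)$. Their number is constant.

*Proof.* Count the tuples $(a,b,v,\epsilon)\in V^3\times\{\pm1\}$ with

$$\epsilon_1Q(x)+\epsilon_2Q(y)+\epsilon_3Q(a)+\epsilon_4Q(b)+\epsilon Q(v)=0\quad\text{for all }Q\in\mathcal C.$$

By Lemma 2, their number is $\frac1{4q^2}\sum_Q\psi(\epsilon_1Q(x)+\epsilon_2Q(y))\,g(Q)^3$, and $g(Q)^3=12q\,g(Q)$ for $Q\ne0$. Moreover $\sum_Q\psi(\epsilon_1Q(x)+\epsilon_2Q(y))\,g(Q)=0$, since $\mathcal C^\perp$ has no nonzero word of weight at most 3. So the number of tuples is constant.

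The number of degenerate tuples is also constant, and each triple in the statement accounts for eight nondegenerate tuples. ∎

Let $\tau(x,y)$ be the number of odd pairs $(L,B)$ with $x\in L\setminus B$ and $y\in B\setminus L$. Define

$$\sigma(x,y)=\sum_{Q\in\mathcal C,\ \operatorname{rad}Q=\langle x\rangle}\psi(Q(y)).$$

**Lemma 6.** We have $\tau(x,y)\doteq\frac32\sigma(x,y)$. Now prescribe the parity of $(L,B)$, and prescribe for each of $x,y$ which of $L\setminus B$, $L\cap B$, $B\setminus L$ contains it. Apart from $\tau(x,y)$ and $\tau(y,x)$, every count obtained in this way is constant.

*Proof.* We begin with the second assertion. If $x,y\in B$, apply Lemma 5, noting that any two points of $B$ determine $L$. If $x,y\in L$, then $L$ is fixed, and Lemma 5 applies to each pair of its points.

It remains to treat even pairs with $x\in L\setminus B$ and $y\in B\setminus L$. The involution $(L,B)\mapsto(L,B\mathbin\triangle L)$ of the even pairs turns these into the even pairs with $x\in L\cap B$ and $y\in B\setminus L$. We have already counted those.

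For the first assertion, count the tuples $(u,v,w,\epsilon,\epsilon')\in V^3\times\{\pm1\}^2$ with

$$Q(y)+Q(u+x)-Q(u-x)+\epsilon Q(v)+\epsilon'Q(w)=0\quad\text{for all }Q\in\mathcal C.$$

A nondegenerate solution gives an odd pair counted by $\tau(x,y)$, with $L=\{x,u,u+x,u-x\}$. Conversely, such a pair determines the vector $u$ and leaves eight choices for $(v,w,\epsilon,\epsilon')$.

Since $Q(u+x)-Q(u-x)=-\langle u,x\rangle_Q$, Lemma 2 gives

$$8\tau(x,y)\doteq\frac1q\sum_{Q\in\mathcal C,\ x\in\operatorname{rad}Q}\psi(Q(y))\,g(Q)^2=4q+12\sigma(x,y).\qquad∎$$

## 4 The supports of the codewords of weights 8 and 9

In this section we extend the theorem of [7] to weight 8 and disprove Conjecture 1.

Put $\mu_k=k(k-1)A_k(\mathcal C^\perp)/(2n(n-1))$. By Lemma 1, exactly $2\mu_k$ dual words of weight $k$ are nonzero at both $x$ and $y$. If two dual words $c'\ne\pm c$ have the same support, then the supports of $c+c'$ and $c-c'$ partition it.

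**Theorem 1.** Let $m\ge5$ and let $\mathcal C$ be admissible. Then $\mathcal B_8(\mathcal C^\perp)$ is a 2-$(n,8,\lambda)$ design with
$$\lambda=\mu_8-\tfrac74(r-1)(r-4).$$

*Proof.* An 8-set supports more than two words exactly when it is a union of two disjoint lines. It then contains no third line, so it supports exactly four words.

Among these unions, $\frac34(r-1)(r-4)$ have $x,y$ on the same line, this being the number of lines that miss $xy$. A further $(r-1)(r-4)$ have $x,y$ on different lines. Subtracting both numbers from $\mu_8$ gives $\lambda$. ∎

**Theorem 2.** For every admissible code,
$$\lambda_9(x,y)\doteq-\tfrac32\big(\sigma(x,y)+\sigma(y,x)\big).$$
Moreover, $\lambda_9$ is constant if and only if $\sigma$ is constant.

*Proof.* A 9-set supports more than two words exactly when it is the disjoint union of a line $L$ and a 5-block $B$. Any other line meets this union in at most three points. So the decomposition is unique, and the set supports exactly four words. Hence $\mu_9-\lambda_9(x,y)$ is the number of disjoint pairs $(L,B)$ whose union contains $x$ and $y$.

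The 5-blocks form a 2-design and meet each line in at most two points. By inclusion–exclusion, the number of 5-blocks missing a given line does not depend on the line. The number of lines missing a given 5-block does not depend on the block. So the pairs with $x,y\in L$ or $x,y\in B$ contribute a constant.

Let $N_i$ count the pairs with $x\in L\setminus B$, $y\in B\setminus L$ and $|L\cap B|=i$. Clearly $N_0+N_1+N_2$ is constant. Furthermore,

$$N_1+2N_2=\sum_{B\ni y,\ x\notin B}|B\setminus xy|.$$

This is constant too, because a 5-block through $y$ and a third point of the line $xy$ automatically avoids $x$. Thus $N_0\doteq N_2\doteq\frac32\sigma(x,y)$ by Lemma 6. Adding the pairs in which $x$ and $y$ are interchanged proves the formula.

The value $\sigma(x,y)$ depends only on $x$ and the line $xy$. Suppose that $\sigma(x,y)+\sigma(y,x)$ always equals $\kappa$. Applying this to the three pairs among three collinear points gives $\sigma=\kappa/2$ everywhere. The converse is immediate. ∎

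The next proof uses a count modulo 3 in the manner of Chevalley and Warning.

**Lemma 7.** For $m\ge5$, the function $\sigma$ is not constant for $\mathcal C_1$ or for $\mathcal C_2$.

*Proof.* For $\mathcal C_1$ put $\theta=1$, $\rho=3$ and $s(y)=y^3-y$. For $\mathcal C_2$ put $\theta=\rho=3^h$ and $s(y)=y^{\theta^2}-y$. In both cases $s$ is a linear map with kernel $\mathrm{GF}(3)$ onto $H=\ker\mathrm{Tr}$. The map $c\mapsto c+c^{1/\theta}$ is bijective because $m$ is odd. Its inverse is

$$\Lambda(t)=\tfrac12\sum_{j=0}^{m-1}(-1)^jt^{\theta^{-j}}.$$

*Step 1: a formula for $\sigma(1,y)$.* The map $Q\mapsto\langle1,\cdot\rangle_Q$ from $\mathcal C$ to $V^*$ is onto. Otherwise there would be $w\ne0$ with $Q(1+w)=Q(1-w)$ for all $Q\in\mathcal C$, giving a dual word of weight 1 or 2. So exactly $q$ forms of $\mathcal C$ have $1$ in their radical.

Consider the forms
$$Q_b(y)=\mathrm{Tr}\big(b\,s(y)^{\theta+1}\big),\qquad b\in\mathrm{GF}(q).$$
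Expanding $s(y)^{\theta+1}$ shows that they lie in $\mathcal C$. For $\mathcal C_2$ this uses $\theta^3\equiv3^{h-1}\pmod{q-1}$.

The bilinear form of $\mathrm{Tr}(bt^{\theta+1})$ is $\mathrm{Tr}\big(w(bt^\theta+(bt)^{1/\theta})\big)$. For $t\ne0$, multiplication by $t$ shows that
$$bt^\theta+(bt)^{1/\theta}=e\iff bt^{\theta+1}=\Lambda(et).$$

Taking $e=0$, we see that $\mathrm{Tr}(bt^{\theta+1})$ is nondegenerate on $V$ for $b\neq0$. Hence the $Q_b$ are distinct, and they are all the forms of $\mathcal C$ with $1$ in their radical.

Now take $e=1$ and recall that $H^\perp=\mathrm{GF}(3)$. The nonzero $b$ with $\operatorname{rad}Q_b\ne\langle1\rangle$ are then exactly the elements
$$b(t)=\Lambda(t)/t^{\theta+1},\qquad t\in H\setminus\{0\},$$
and each occurs once.

Let $y\notin\mathrm{GF}(3)$ and $a=s(y)^{\theta+1}$. Let $W(a)$ be the number of $t\in H\setminus\{0\}$ with $\mathrm{Tr}(ab(t))\neq0$. Since $b(-t)=-b(t)$,

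$$\sigma(1,y)=-1-\sum_{t\in H\setminus\{0\}}\psi\big(\mathrm{Tr}(ab(t))\big)=\tfrac32W(a)-3^{m-1}.\tag{1}$$

*Step 2: reduction modulo 3.* The residue of $W(a)$ modulo 3 is
$$\Theta(a)=\sum_{t\ne0}\big(1-\mathrm{Tr}(t)^2\big)\mathrm{Tr}(ab(t))^2.$$
The function $s\mapsto\Theta(s^{\theta+1})$ on $H$ is a quartic form in $m-1$ variables. Its values sum to zero because $4<2(m-1)$. If it were constant on $H\setminus\{0\}$, it would therefore vanish identically. It suffices to exclude this.

For a field element $t$ write $t_i=t^{\rho^i}$, with $i\in\mathbb Z/m$. We use the following consequence of base-3 expansion modulo $q-1$.

> $(*)$ A monomial in the $t_i$ of degree $d\le4$, with all exponents at most 2, defines a different function on $\mathrm{GF}(q)^*$ from every other monomial of degree at most $d$.

Expand the traces in $\Theta$ and sum over $t$. This gives $\Theta(a)=\sum_{i,j}\gamma_{ij}a_ia_j$, where $\gamma_{ij}$ is as follows, by $(*)$.

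For $\mathcal C_1$ we have $b(t)=-1/t$, and $\gamma_{ij}$ is the coefficient of $t_it_j$ in $(\sum_lt_l)^2$. So $\gamma_{ij}=2$ for $i\ne j$.

For $\mathcal C_2$, $\gamma_{ij}$ is the coefficient of $t_it_{i+1}t_jt_{j+1}$ in $(\sum_lt_l)^2\Lambda(t)_i\Lambda(t)_j$. Modulo the variables other than $t_0,t_1,t_2$,
$$2\Lambda(t)_0=t_0+t_1-t_2,\qquad2\Lambda(t)_1=-t_0+t_1+t_2.$$
Hence $\gamma_{11}=\gamma_{00}=\binom42=0$. Also $\gamma_{10}=\gamma_{01}$ is the coefficient of $t_0t_1^2t_2$ in $(t_0+t_1+t_2)^2\big(t_1^2-(t_0-t_2)^2\big)$, which is $2+2=1$.

*Step 3: nonvanishing.* Substitute $s=v-v^\rho\in H$, so that $s_i=v_i-v_{i+1}$. Then $\Theta(s^{\theta+1})$ becomes a formal quartic in the $v_i$.

For $\mathcal C_1$, set all variables except $v_1,v_3$ to zero. Then $a_0=a_1=v_1^2$, $a_2=a_3=v_3^2$, and the other $a_i$ vanish. The coefficient of $v_1^2v_3^2$ is $8\cdot2=1$.

For $\mathcal C_2$, set all variables except $v_1,v_2$ to zero. Then $a_0=-v_1(v_1-v_2)$, $a_1=v_2(v_1-v_2)$, and the other $a_i$ vanish. The quartic becomes $2a_0a_1=v_1v_2(v_1-v_2)^2$, in which $v_1^2v_2^2$ has coefficient $1$.

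By $(*)$ and the linear independence of distinct power functions, $\Theta(s^{\theta+1})$ does not vanish identically in either case. ∎

**Theorem 3.** For every odd $m\ge5$ and $i=1,2$, we have $A_9(\mathcal C_i^\perp)>1$, and $\mathcal B_9(\mathcal C_i^\perp)$ is not a 2-design. Conjecture 1 holds if and only if $m=3$.

*Proof.* For $m\ge5$, Theorem 2 and Lemma 7 show that $\lambda_9$ is not constant. In particular, words of weight 9 exist. For $m=3$, comparing dimensions gives $\mathcal C_i=\mathcal Q$, and this code is invariant under the 2-transitive group $\mathrm{PGL}(3,3)$. ∎

**Remark 1.** For $\mathcal C_1$, formula (1) reads
$$\sigma(1,y)=-\tfrac13\big(2+\mathrm{Kl}(a)+\mathrm{Kl}(-a)\big),\qquad a=(y^3-y)^2,$$
where $\mathrm{Kl}(a)=\sum_{t\ne0}\psi(\mathrm{Tr}(t+a/t))$ is the Kloosterman sum.

## 5 2-designs with large block sizes

In this section we describe the large sets that are not supports of dual codewords.

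For $S\subseteq\mathcal P$, let $\mathrm{wt}_S(Q)$ be the number of points of $S$ at which $Q\neq0$. For a subspace $U\subseteq\mathcal C$, let $\pi(S,U)$ be the probability that independent uniform signs $\epsilon_v$ satisfy $\sum_{v\in S}\epsilon_vQ(v)=0$ for all $Q\in U$. Thus $S$ is the support of a dual word exactly when $\pi(S,\mathcal C)>0$. By orthogonality of characters,

$$|U|\,\pi(S,U)=\sum_{Q\in U}\left(-\tfrac12\right)^{\mathrm{wt}_S(Q)}.\tag{2}$$

Character sums of this kind are familiar from the study of additive bases [1].

Let $Z(U)$ be the set of common zeros of $U$, and put $d=\dim U$. Adding the weights of the one-dimensional subspaces of $U$ gives
$$|Z(U)|=\frac{3^{m-d}-1}2+j\,3^{h-d+1}\qquad\text{for some integer }j\text{ with }|j|\le\frac{3^d-1}2.$$
We put
$$z_j=\frac{3^{m-2}-1}2+j\,3^{h-1}\quad(-4\le j\le4),\qquad z^*=\frac{3^{m-3}-1}2+13\cdot3^{h-2}.$$
So $|Z(U)|$ is one of the $z_j$ when $d=2$, and is at most $z^*$ when $d=3$.

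A *pencil* is a two-dimensional subspace $U\subseteq\mathcal C$. Let $Q_1,\dots,Q_4$ span its four one-dimensional subspaces. Let $\mathcal P_i$ be the set of zeros of $Q_i$ outside $Z(U)$. These four sets partition $\mathcal P\setminus Z(U)$. Arrange the numbers $|S\cap\mathcal P_i|$ in decreasing order, and define

$$\beta(S,U)=\begin{cases}-2&\text{if they are }(1,0,0,0),\\-1&\text{if they are }(1,1,0,0),\\1&\text{if they are }(1,1,1,1),\\0&\text{otherwise.}\end{cases}$$

**Lemma 8.** For a pencil $U$, the number $\#\{i:\mathrm{wt}_S(Q_i)=1\}+\beta(S,U)$ is $1$ if $\pi(S,U)=0$, and $0$ otherwise. In the second case $\pi(S,U)\ge1/16$.

*Proof.* Suppose first that $|S\cap\mathcal P_1|\ge2$. Then $\beta(S,U)=0$ and $\mathrm{wt}_S(Q_i)\ge2$ for $i\ne1$. If $\mathrm{wt}_S(Q_1)=1$, then $\pi(S,U)=0$.

Otherwise we use the fact that a sum of at least two random signs takes each value in $\mathrm{GF}(3)$ with probability at least $1/4$. The equation for $Q_1$ holds with probability at least $1/4$ and involves no sign on $\mathcal P_1$. Given the other signs, those on $\mathcal P_1$ satisfy the equation for $Q_2$ with probability at least $1/4$.

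It remains to consider sets $S$ that meet $j$ of the $\mathcal P_i$ in one point each and miss the others. For $j=0,1,2,3,4$, formula (2) gives $\pi(S,U)=1,0,0,\frac14,0$. The numbers of $i$ with $\mathrm{wt}_S(Q_i)=1$ are $0,3,2,0,0$. The assertion follows. ∎

Call $Q\in\mathcal C$ *light* on $S$ if $\mathrm{wt}_S(Q)<4m$. Call $S$ *regular* if its light forms all lie in one pencil. An irregular set has at most $12m-3$ points outside $Z(U)$ for some three-dimensional $U$. Hence

$$|S|\le z^*+12m-3\qquad\text{if }S\text{ is irregular.}\tag{3}$$

Let $\nu_1(S)$ be the number of pairs $\pm Q$ with $\mathrm{wt}_S(Q)=1$. Let $\nu_2(S)=\sum_U\beta(S,U)$, the sum being over all pencils.

**Lemma 9.** For a regular set $S$, the number $1-\nu_1(S)-\nu_2(S)$ is $1$ if $S$ is the support of a dual word, and $0$ otherwise.

*Proof.* Let $U$ be a pencil containing the light forms. By (2),
$$q^2\pi(S,\mathcal C)\ge9\pi(S,U)-q^22^{-4m}>9\pi(S,U)-\tfrac9{16}.$$
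By Lemma 8, $\pi(S,\mathcal C)>0$ if and only if $\pi(S,U)>0$.

Every form counted by $\nu_1$ lies in $U$. Every pencil with $\beta\ne0$ consists of light forms, so it equals $U$. Now apply Lemma 8 again. ∎

Put $P_k(x,y)=\sum_S\nu_2(S)$, summed over the $k$-sets containing $x$ and $y$. The corresponding sum of $\nu_1(S)$ is constant by Lemma 1(ii). Since $1+\nu_1+|\nu_2|\le q^4/2$, Lemma 9 yields

$$\lambda_k(x,y)\doteq-P_k(x,y)+R_k(x,y),\qquad|R_k(x,y)|\le\tfrac12q^4J_k,\tag{4}$$

where $J_k$ is the number of irregular $k$-sets.

**Theorem 4.** Let $m\ge7$, let $\mathcal C$ be admissible, and let $z_4+5\le k\le n$. Then $\mathcal B_k(\mathcal C^\perp)$ is a 2-$(n,k,\lambda)$ design with

$$\lambda=\frac{k(k-1)}{n(n-1)}\left(\binom nk-\frac12\sum_{w>0}wA_w(\mathcal C)\binom{n-w}{k-1}\right)>0.$$

It is the complete design if and only if $k>r+3^h+1$.

*Proof.* For $m\ge7$,
$$z_4+5-(z^*+12m-3)=3^{m-3}-3^{h-2}-12m+8>0.$$
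So every $k$-set $S$ is regular by (3). Also $\nu_2(S)=0$, because $\beta(S,U)\neq0$ implies $|S|\le|Z(U)|+4$. By (4), $\lambda_k$ is constant.

By Lemma 9, the number of $k$-sets that are not blocks is
$$\sum_S\nu_1(S)=\frac12\sum_{w>0}wA_w(\mathcal C)\binom{n-w}{k-1}.$$
This gives the formula for $\lambda$. The sum is at most $q^2k2^{1-k}\binom nk<\binom nk$, so $\lambda>0$. It vanishes exactly when $k-1>n-(3^{m-1}-3^h)=r+3^h$. ∎

**Example 1.** For $m=7$ we have $n=1093$. Every $k\ge162$ gives a 2-design, and these designs are not complete for $162\le k\le392$.

**Remark 2.** Theorems 1 and 4 use only Table 1, Lemma 1(ii), and the fact that the supports of weight 4 form a Steiner system. They therefore also hold for the codes of [9].

## 6 Block sizes that give no 2-design

In this section we show that Theorem 4 is asymptotically sharp, and that almost every smaller weight fails.

Fix a pencil $U$. Put $z=|Z(U)|$ and $n_i=|\mathcal P_i|$, and let $e_1,\dots,e_4$ be the elementary symmetric functions of the $n_i$. The definition of $\beta$ gives
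$$\sum_{S\ni x,y}\beta(S,U)X^{|S|-2}=(1+X)^{z-2}p_U(X),$$
where, up to interchanging $x$ and $y$,

$$p_U=\begin{cases}-2e_1X-e_2X^2+e_4X^4&\text{if }x,y\in Z(U),\\ (1+X)\big(-2-(e_1-n_i)X+X^3\prod_{l\ne i}n_l\big)&\text{if }x\in Z(U),\ y\in\mathcal P_i,\\ (1+X)^2\big(-1+X^2\prod_{l\neq i,i'}n_l\big)&\text{if }x\in\mathcal P_i,\ y\in\mathcal P_{i'},\ i\ne i',\\ 0&\text{if }x,y\in\mathcal P_i.\end{cases}$$

Let $\bar p_j$ be the sum of the $p_U$ over the pencils with $z=z_j$. It has integer coefficients and degree at most 4, and

$$\sum_kP_k(x,y)X^{k-2}=\sum_{j=-4}^4(1+X)^{z_j-2}\,\bar p_j(X).\tag{5}$$

**Lemma 10.** Let $m\ge7$. If $\sigma$ is not constant, then some $P_k$ is not constant.

*Proof.* Suppose that every $P_k$ is constant. Since $z_{j+1}-z_j>4$, the nine summands in (5) involve different powers of $1+X$. So every $\bar p_j$ is independent of $(x,y)$. Writing $[X^i]$ for a coefficient, we conclude that

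$$\Phi(x,y)=\sum_Uw_U,\qquad w_U=z^5\,[X^0]p_U-5z^2\,[X^3]p_U,$$

is constant. We shall show that $\Phi$ is, up to a constant, a nonzero multiple of $\tau(x,y)+\tau(y,x)$.

*Step 1: passing to the dual code.* Let $f_1,\dots,f_4$ represent the four one-dimensional subspaces of $\mathrm{GF}(3)^2$, and put $f_0=0$. For $(Q,Q')\in\mathcal C^2$, let $I_i(v)$ be the indicator of the event $(Q(v),Q'(v))=\pm f_i$.

If $Q,Q'$ are a basis of $U$, then for a suitable numbering $z=\sum_vI_0(v)$ and $n_i=\sum_vI_i(v)$. Put $Y_i=I_0(x)I_i(y)+I_i(x)I_0(y)$. Then

$$w_U=-z^5\Big(2\sum_iY_i+\sum_{i\ne i'}I_i(x)I_{i'}(y)\Big)-5z^2\sum_iY_i\prod_{l\ne i}n_l+(\text{terms of degree 4 in }z,n_l),\tag{6}$$

where $i,i',l$ range over $1,\dots,4$.

This expression also makes sense for dependent $Q,Q'$, and such pairs contribute a constant in total by Lemma 1(ii). Each pencil has 48 ordered bases. So, up to a constant, $48\Phi$ is the sum of (6) over $\mathcal C^2$.

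Expand $z$ and the $n_l$ as sums over points, and collect equal points. Then (6) becomes a fixed linear combination of sums of products $\prod_{l=1}^tI_{i_l}(v_l)$. Each sum runs over tuples of distinct points with $v_1=x$ and $v_2=y$, and $t\le7$.

We have
$$I_i(v)=\tfrac19\sum_{\xi\in\mathrm{GF}(3)^2}M_i(\xi)\,\psi\big(\xi_1Q(v)+\xi_2Q'(v)\big).$$
Here $M_0=1$. For $i\ge1$, $M_i(\xi)=2$ if $\xi\cdot f_i=0$, and $M_i(\xi)=-1$ otherwise. Therefore

$$\sum_{Q,Q'\in\mathcal C}\ \prod_{l=1}^tI_{i_l}(v_l)=\frac{q^4}{9^t}\sum_{c,c'}\ \prod_{l=1}^tM_{i_l}(c_{v_l},c'_{v_l}),$$

where $c,c'$ range over the dual words supported in $\{v_1,\dots,v_t\}$.

Now sum over the tuples. The functions $M_i$ are even, so dependent pairs $c,c'$ contribute a constant by Lemma 1(ii). By Lemma 4, independent pairs occur only for $t=7$. Hence

$$\Phi(x,y)\doteq\frac{q^4}{9^7}\sum_E\omega(E),\tag{7}$$

where $E$ ranges over the two-dimensional subcodes of $\mathcal C^\perp$ whose support $S$ has size 7 and contains $x,y$. The weights $\omega(E)$ are computed next.

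*Step 2: the weights.* Attach to each $v\in S$ the row $(M_1,\dots,M_4)$ evaluated at $(c_v,c'_v)$, for a basis $c,c'$ of $E$. It has one entry 2, whose position identifies the class of $v$, and three entries $-1$.

Each row has sum $-1$. Two rows have inner product $7$ if their points lie in the same class, and $-2$ otherwise. The first term of (6) therefore contributes $5!\,\kappa$. Here $\kappa=10$ if $x,y$ lie in the same class, and $\kappa=1$ otherwise.

The second term of (6) contributes $-5\cdot2!\,\Pi$. Here $\Pi$ is the sum of the permanents of the $4\times4$ matrices attached to the 20 four-subsets of $S$ that contain exactly one of $x,y$. Thus
$$\omega(E)=120\kappa-10\Pi.$$
In particular, $\omega(E)$ depends only on the type of $E$ and the positions of $x,y$.

The subcodes of type $(3,3,1,0)$ are spanned by two intersecting lines. They contribute a constant to (7), by $\mathrm{GL}(V)$-invariance. By Lemma 6, so do the subcodes of type $(3,2,2,0)$. The same holds for type $(3,2,1,1)$, unless $x,y$ lie in the classes of sizes 3 and 2, one in each.

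The remaining cases are listed in Table 2. A four-subset distributed among the classes as $1111$, $211$, $22$ or $31$ has permanent $33$, $-12$, $24$ or $6$, respectively. The middle columns give the number of four-subsets of each kind.

**Table 2.** The weights $\omega(E)$

| Type | Classes of $x,y$ | 1111 | 211 | 22 | 31 | $\Pi$ | $\kappa$ | $\omega$ |
|---|---|---|---|---|---|---|---|---|
| $(2,2,2,1)$ | the same class | 8 | 12 | 0 | 0 | 120 | 10 | 0 |
| $(2,2,2,1)$ | two classes of size 2 | 4 | 14 | 2 | 0 | 12 | 1 | 0 |
| $(2,2,2,1)$ | sizes 2 and 1 | 4 | 14 | 2 | 0 | 12 | 1 | 0 |
| $(3,2,1,1)$ | sizes 3 and 2 | 3 | 13 | 1 | 3 | −15 | 1 | 270 |

It follows that
$$\Phi(x,y)\doteq270\,q^49^{-7}\big(\tau(x,y)+\tau(y,x)\big).$$
Since $\Phi$ is constant, Lemma 6 and Theorem 2 show that $\sigma$ is constant, a contradiction. ∎

**Theorem 5.** Let $m\ge9$. Let $\mathcal C$ be $\mathcal C_1$, $\mathcal C_2$, or any admissible code for which $\sigma$ is not constant. Then there is an integer $K$ with
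$$\frac{3^{m-2}-1}2-4\cdot3^{h-1}\le K\le\frac{3^{m-2}-1}2+4\cdot3^{h-1}+4$$
for which the following hold.

(i) $\mathcal B_k(\mathcal C^\perp)$ is a 2-design for $K<k\le n$, but not for $k=K$.

(ii) $\mathcal B_k(\mathcal C^\perp)$ is a 2-design for at most 1980 values of $k$ in $[600m,K]$.

*Proof.* By Lemmas 7 and 10, there is a largest $K$ such that $P_K$ is not constant. Choose two pairs with $P_K(x,y)\neq P_K(x',y')$, and put $d_k=P_k(x,y)-P_k(x',y')$.

By (5), $\sum_kd_kX^{k-2}$ is an integer combination of at most 45 powers $(1+X)^t$, with $z_{-4}-2\le t\le z_4+2$. Its degree is $T=K-2$. This gives the bounds on $K$.

For $m\ge9$ we have $z_{-4}-z^*=3^{m-3}-25\cdot3^{h-2}>12m$. So $J_k=0$ for $k\ge K$ by (3), and (i) follows from (4). The designs are nonempty by the estimate in the proof of Theorem 4, since $\nu_2$ contributes at most $q^4k^42^{4-k}\binom nk$ further non-blocks.

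By Lemma 3, all but at most $45\cdot44=1980$ values $k\in[2,K]$ satisfy
$$|d_k|\ge q^{-90}\binom T{k-2}.$$
In view of (4), it remains to show that $q^4J_k<q^{-90}\binom T{k-2}$ for $600m\le k\le K$.

We may assume that $J_k\ne0$. Then $600m\le k\le z^*+12m$, which forces $m\ge13$. Choosing a three-dimensional subspace $U$, and then the points outside $Z(U)$, we obtain

$$J_k\le q^6\sum_{i\le12m}\frac{n^i}{i!}\,\frac{(z^*)^{k-i}}{(k-i)!}\le q^6\,81^{12m}\,\frac{(z^*+n/81)^k}{k!}.$$

Put $A=3^{m-3}$ and $B=3^{h-2}$. Then
$$z^*+n/81<\tfrac23A+13B,\qquad T-k\ge A-25B-12m-2.$$
For $m\ge13$ we have $A\ge729B\ge381B+108m+18$. This gives $z^*+n/81\le\frac34(T-k)$.

Finally, $\binom T{k-2}\ge(T-k)^k/(q^2k!)$ and $(3/4)^4<1/3$. Hence, for $k\ge600m$,

$$q^4J_k\le q^{60}\left(\tfrac34\right)^k\binom T{k-2}<q^{-90}\binom T{k-2}.$$

This proves (ii). ∎

**Remark 3.** By [7] and Theorems 1 and 5, the set of weights that give 2-designs contains $\{4,\dots,8\}\cup\{K+1,\dots,n\}$. It has fewer than $600m+1980$ further elements.

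## 7 Summary

We have shown that the remaining conjecture of Ding and Li is false for both families and every odd $m\ge5$. The range $4\le k\le7$ of [7] extends to $4\le k\le8$, and the first failure is at $k=9$. For $m\ge9$, the last failure is at $n/9+O(\sqrt n)$, and all but $O(\log n)$ of the smaller weights fail too.

The classification of the weights is not complete. We have not decided the weights $10\le k<600m$ below the threshold, the possible exceptions in Theorem 5(ii), or the exact value of $K$. Theorem 4 does not cover $m=5$, and Theorem 5 does not cover $m=5,7$.

**Open Problem 1.** For $m\ge5$, do the weights at which $\mathcal C_i^\perp$ holds no 2-design form an interval? Is $\sigma$ nonconstant for every admissible code with $m\ge5$?
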